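\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\Lon}{Lon}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\coll}{coll}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{Compression, Rank, and Irredundance in Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
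We prove that every direct product of complete multipartite graphs has upper irredundance number equal to its independence number. This was conjectured by Alon and Defant, and it contains earlier conjectures of Burcroff and of Defant and Iyer as special cases. The proof attaches a rank to the set of isolated vertices of an irredundant set. A dimension count shows that a large rank leaves room for few other vertices, while a compression argument shows that an independent set of small rank is far from maximum. When no factor is bipartite, the resulting trade-off between isolated and non-isolated vertices is best possible. We also show that exactly five connected products of two or more factors have a maximum irredundant set that is not independent, and we find the exact maximum size of a non-independent irredundant set in a class of products that includes all non-bipartite products of balanced factors.
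\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Throughout, graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. The \emph{direct product} $\prod_{i=1}^nG_i=G_1\times\cdots\times G_n$ has as its vertices the tuples $(v_1,\ldots,v_n)$ with $v_i\in V(G_i)$, two tuples being joined precisely when they are adjacent in every coordinate. Our subject is the case in which all factors are complete multipartite. We write $K_{s_1,\ldots,s_t}$ for the complete multipartite graph with partite sets of sizes $s_1,\ldots,s_t$, and we call it \emph{balanced} if these sizes are equal. The product of $n$ copies of the complete graph $K_t$ is denoted $K_t^n$.

Interest in these products comes in part from algebra. The \emph{unitary Cayley graph} of a finite commutative ring joins two elements when their difference is a unit, and every such graph is a direct product of balanced complete multipartite graphs \cite{Akhtar}.

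We are concerned with the top three parameters of the \emph{domination chain} (see \cite{Haynes}). Let $N[S]$ consist of the vertices in $S\subseteq V(G)$ together with their neighbors. The set $S$ is \emph{dominating} if $N[S]=V(G)$, and it is \emph{irredundant} if removing any one vertex from $S$ makes $N[S]$ smaller. The \emph{independence number} $\alpha(G)$, the \emph{upper domination number} $\Gamma(G)$, and the \emph{upper irredundance number} $\IR(G)$ are the largest sizes of an independent set, an irredundant dominating set, and an irredundant set, respectively. Every graph satisfies
\[\alpha(G)\leq\Gamma(G)\leq\IR(G).\]
We put $\beta(G)=\alpha(G)/|V(G)|$. Following \cite{AD,DI}, we call a vertex of an irredundant set $S$ \emph{lonely} if it has no neighbor in $S$ and \emph{social} otherwise, and we denote the two resulting subsets of $S$ by $\Lon(S)$ and $\Soc(S)$.

Defant and Iyer \cite{DI} conjectured that $\alpha(G)=\Gamma(G)$ for products of balanced complete multipartite graphs, and they proved this when some factor is bipartite or there are at most three factors. Burcroff \cite{Burcroff} noticed that their arguments also bound $\IR(G)$, and she conjectured that $\alpha(G)=\IR(G)$ for all products of balanced factors. The strongest result on this problem that we know of is due to Alon and Defant.

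\begin{theorem}[\cite{AD}]\label{ThmAD}
Let $G$ be a direct product of $n$ complete multipartite graphs. Every irredundant set of $G$ has at most $2^n$ social vertices, so $\IR(G)\leq\alpha(G)+2^n$. If all factors are balanced and $G$ is not on an explicit list of $37$ graphs, then $\IR(G)=\alpha(G)$.
\end{theorem}

Their proof of the second statement goes through an isoperimetric inequality and a stability theorem for independent sets, and it depends on the factors being balanced. They conjectured that this hypothesis, too, is unnecessary.

\begin{conjecture}[\cite{AD}]\label{ConjAD}
The equality $\alpha(G)=\IR(G)$ holds for every direct product $G$ of complete multipartite graphs, balanced or not.
\end{conjecture}

Our main result is a proof of this conjecture.

\begin{theorem}\label{ThmMain}
If $H_1,\ldots,H_n$ are arbitrary complete multipartite graphs and $G=\prod_{i=1}^nH_i$, then
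\[\alpha(G)=\Gamma(G)=\IR(G).\]
\end{theorem}

In particular, the conjectures of Burcroff and of Defant and Iyer hold with no exceptions, and the three parameters coincide for the unitary Cayley graph of every finite commutative ring. The proof is self-contained and uses neither isoperimetry nor stability.

There are two ingredients, and we need some notation to state them. For the rest of the paper, $G=\prod_{i=1}^nH_i$, where $H_i$ is complete multipartite with nonempty partite sets $X_i(0),\ldots,X_i(t_i-1)$, listed in nonincreasing order of size. If some $t_i$ equals $1$, then $G$ has no edges and Theorem \ref{ThmMain} is trivial, so we always assume $t_i\geq 2$. Let $G'=\prod_{i=1}^nK_{t_i}$, where $V(K_{t_i})=\{0,\ldots,t_i-1\}$. Define $\coll:V(G)\to V(G')$ by letting $\coll(v)_i$ be the index of the partite set containing $v_i$. Two vertices of $G$ are adjacent if and only if their images under $\coll$ are adjacent. For $x\in V(G')$, let
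\[\phi(x)=\Bigl(\prod_{i\in A}x_i\Bigr)_{A\subseteq[n]}\in\mathbb Q^{2^n},\]
and put $\phi(v)=\phi(\coll(v))$ for $v\in V(G)$. The \emph{rank} $\rk(T)$ of a set $T$ of vertices of $G$ or of $G'$ is the dimension of the span of $\phi(T)$.

The first ingredient, proved in Section \ref{Rank}, refines the bound of $2^n$ in Theorem \ref{ThmAD}.

\begin{theorem}\label{ThmRank}
Every irredundant set $S$ of $G$ satisfies $|\Soc(S)|\leq 2^n-2\rk(\Lon(S))$.
\end{theorem}

The second ingredient compares an independent set with one of a standard form. Put $a_i=|X_i(0)|$ and $b_i=|V(H_i)|-a_i$. The \emph{support} of $v\in V(G)$ is $\supp(v)=\{i:v_i\notin X_i(0)\}$. The number of vertices with support $A$ is
\[w(A)=\prod_{i\in A}b_i\prod_{i\notin A}a_i.\]
For a family $\F\subseteq 2^{[n]}$, let $w(\F)=\sum_{A\in\F}w(A)$. Write $\overline A=[n]\setminus A$. We call $\F$ a \emph{down-set} if it is closed under taking subsets, and \emph{admissible} if it is a down-set that never contains both $A$ and $\overline A$. The empty family is admissible. If $\F$ is admissible, then the vertices whose supports lie in $\F$ form an independent set of size $w(\F)$; see Section \ref{Proof}.

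\begin{theorem}\label{ThmComp}
For every independent set $I$ of $G$, there is an admissible family $\F$ such that $|I|\leq w(\F)$ and $|\F|\leq\rk(I)$.
\end{theorem}

Taking $I=\Lon(S)$ and combining the two theorems gives the following statement, from which Theorem \ref{ThmMain} will follow quickly.

\begin{corollary}\label{Cor}
For every irredundant set $S$ of $G$, there is an admissible family $\F$ such that
\begin{equation}\label{EqTrade}
|\Lon(S)|\leq w(\F)\quad\text{and}\quad|\Soc(S)|\leq 2^n-2|\F|.
\end{equation}
\end{corollary}

For non-bipartite products, Corollary \ref{Cor} describes the trade-off between lonely and social vertices exactly.

\begin{theorem}\label{ThmSharp}
Suppose $n\geq 2$ and $t_i\geq 3$ for all $i$. Let $\F$ be any admissible family. Unless $G=K_3^2$ and $\F$ is empty, $G$ has an irredundant set $S$ for which both inequalities in \eqref{EqTrade} are equalities.
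\end{theorem}

We next turn to the extremal sets. Alon and Defant remark that maximum irredundant sets are independent when $n\geq 4$, the factors are balanced and non-bipartite, and $G$ is not on their list. The next theorem gives the complete classification. Its hypothesis says that $G$ is connected, and Remark \ref{RemDisconnected} explains how it covers the remaining products.

\begin{theorem}\label{ThmUnique}
Suppose $n\geq 2$ and at most one of $H_1,\ldots,H_n$ is bipartite. Then $G$ has an irredundant set of size $\IR(G)$ that is not independent if and only if $G$ is one of
\[K_4\times K_2,\qquad K_{2,1,1}\times K_2,\qquad K_3\times K_3,\qquad K_4\times K_3,\qquad K_4\times K_4.\]
\end{theorem}

Finally, in the spirit of the Hilton--Milner theorem \cite{HM}, we determine how large an irredundant set can be if it contains an edge. The hypothesis on $\beta(H_{n-1})$ below is automatic for balanced factors.

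\begin{theorem}\label{ThmHM}
Suppose $n\geq 2$, $t_i\geq 3$ for all $i$, $\beta(H_1)\leq\cdots\leq\beta(H_n)$, and $\beta(H_{n-1})\leq 1/2$. The maximum size of an irredundant set of $G$ that is not independent is
\[\alpha(G)\left(1-\prod_{i=1}^{n-1}(1-\beta(H_i))\right)+2,\]
except that it is larger by $1$ when $G=K_3^3$ or $G=K_s\times K_t$ with $\max\{s,t\}\geq 4$.
\end{theorem}

For example, if $t\geq 3$ and $n\geq 4$, then the answer for $K_t^n$ is $t^{n-1}-(t-1)^{n-1}+2$.

Several of our tools have precedents. Theorem \ref{ThmRank} builds on the polynomial argument of Alon and Defant \cite{AD}; the new point is that the lonely vertices span a subspace orthogonal to itself, which is the source of the factor $2$. Scott and Wilmer \cite{SW} use self-annihilating subspaces of the exterior algebra in a related way to study intersecting families. The compressions in the proof of Theorem \ref{ThmComp} are the ones that Brakensiek \cite{Brakensiek} and Alon and Defant \cite{AD} apply to these graphs. That they do not increase rank is closely related to the combinatorial description of the lexicographic standard monomials of a finite point set \cite{CM,FRR}.

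We prove Theorem \ref{ThmMain} in Section \ref{Proof}, postponing the proof of Theorem \ref{ThmComp} to Section \ref{Compress}. Section \ref{Sharp} contains the constructions for Theorem \ref{ThmSharp}, and Theorems \ref{ThmUnique} and \ref{ThmHM} are proved in Section \ref{Large}.

\section{The Rank of the Lonely Vertices}\label{Rank}

A \emph{private neighbor} of $v\in S$ is a vertex outside $S$ whose only neighbor in $S$ is $v$. Unwinding the definition shows that $S$ is irredundant if and only if every vertex of $S$ that has a neighbor in $S$ has a private neighbor. Whenever $S$ is irredundant, we fix a private neighbor $p_v$ for each $v\in\Soc(S)$. The vertices $p_v$ are distinct.

\begin{proof}[Proof of Theorem \ref{ThmRank}]
Define a bilinear form on $\mathbb Q^{2^n}$ by
\[\langle f,g\rangle=\sum_{A\subseteq[n]}(-1)^{n-|A|}f_A\,g_{\overline A}.\]
Its matrix is a signed permutation matrix, so it is nondegenerate. For $x,y\in V(G')$, we have $\langle\phi(x),\phi(y)\rangle=\prod_{i=1}^n(x_i-y_i)$. Hence, for $u,v\in V(G)$, the number $\langle\phi(u),\phi(v)\rangle$ is nonzero if and only if $u$ and $v$ are adjacent.

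Let $Z$ be the span of $\phi(\Lon(S))$, and let $Z^\perp=\{f:\langle f,z\rangle=0\text{ for all }z\in Z\}$. By nondegeneracy, $\dim Z^\perp=2^n-\dim Z$. No vertex of $S$ is adjacent to a lonely vertex, so $\phi(S)\subseteq Z^\perp$. In particular, $Z\subseteq Z^\perp$.

For $v\in\Soc(S)$, the linear functional $\langle\,\cdot\,,\phi(p_v)\rangle$ is nonzero at $\phi(v)$. It vanishes at $\phi(u)$ for every other $u\in S$, and therefore it vanishes on $Z$. It follows that the vectors $\phi(v)$ with $v\in\Soc(S)$ are linearly independent in the quotient $Z^\perp/Z$. Thus,
\[|\Soc(S)|\leq\dim(Z^\perp/Z)=2^n-2\dim Z.\qedhere\]
\end{proof}

\section{The Proof of the Alon--Defant Irredundance Conjecture}\label{Proof}

We begin with some facts about admissible families. Adjacent vertices $u,v$ of $G$ cannot both have $i^{\text{th}}$ coordinate in $X_i(0)$, so
\begin{equation}\label{EqSupp}
\overline{\supp(u)}\subseteq\supp(v).
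\end{equation}
If $\F$ is admissible, it follows that $V_\F=\{v\in V(G):\supp(v)\in\F\}$ is independent, so $w(\F)\leq\alpha(G)$. The family of all subsets of $[n]\setminus\{j\}$ is admissible, which gives
\begin{equation}\label{EqAlpha}
\alpha(G)\geq a_j\prod_{i\neq j}|V(H_i)|\quad\text{for all }j\in[n].
\end{equation}
For an admissible family $\F$, put
\[\R(\F)=\{A\subseteq[n]:A\notin\F\text{ and }\overline A\notin\F\},\]
and note that $|\R(\F)|=2^n-2|\F|$. The next lemma is the familiar fact that maximal intersecting families have size $2^{n-1}$, stated for complements.

\begin{lemma}\label{LemExtend}
If $\F$ is admissible and $A$ is an inclusion-minimal member of $\R(\F)$, then $\F\cup\{A\}$ is admissible. Consequently, every admissible family can be enlarged, one set at a time, to an admissible family of size $2^{n-1}$.
\end{lemma}

\begin{proof}
Since $\overline A\notin\F$, adding $A$ creates no complementary pair. Let $B\subsetneq A$. By minimality, $B$ or $\overline B$ lies in $\F$. The latter is impossible because $\overline A\subseteq\overline B$ and $\overline A\notin\F$. Hence $B\in\F$, and $\F\cup\{A\}$ is a down-set.
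\end{proof}

One small graph needs a separate argument.

\begin{lemma}\label{LemNine}
No irredundant set of $K_3^2$ has four social vertices.
\end{lemma}

\begin{proof}
View the vertices as a $3\times 3$ grid, and call its rows and columns \emph{lines}. Distinct vertices are nonadjacent exactly when they share a line. Suppose $T$ consists of four social vertices of an irredundant set. For $v\in T$, the vertex $p_v\notin T$ shares a line with each of the three points of $T\setminus\{v\}$, so one of the two lines through $p_v$ consists of $p_v$ and two points of $T$. The four vertices $p_v$ are distinct, so there are four lines that each contain exactly two points of $T$. At most two rows and at most two columns have this property. Therefore, $T$ is the intersection of two rows with two columns. But then every vertex outside $T$ shares a line with at most two points of $T$, a contradiction.
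\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $S$ be an irredundant set of $G$. We must show that $|S|\leq\alpha(G)$.

If some $t_i$ equals $2$, then $G$ is bipartite, and the result is due to Cockayne, Favaron, Payan, and Thomason \cite{CFPT}. We recall the reason. If $Y,Y'$ is a bipartition of $G$, then
\[\Lon(S)\cup(\Soc(S)\cap Y)\cup\{p_v:v\in\Soc(S)\cap Y'\}\]
has size $|S|$. It is independent because the last two sets lie in $Y$ and contain no neighbor of a lonely vertex.

Now assume $t_i\geq 3$ for all $i$. Then $b_i\geq 2$ for all $i$, so $w(A)\geq 2$ for every nonempty $A\subseteq[n]$. Let $\F$ be the family provided by Corollary \ref{Cor}.

Suppose first that $\F$ is nonempty, so that $\emptyset\in\F$. By Lemma \ref{LemExtend}, there is an admissible family $\M\supseteq\F$ with $|\M|=2^{n-1}$. Every $A\in\M\setminus\F$ is nonempty and hence satisfies $w(A)\geq 2$. Using \eqref{EqTrade}, we obtain
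\begin{equation}\label{EqChain}
|S|\leq w(\F)+2^n-2|\F|=w(\F)+2|\M\setminus\F|\leq w(\M)\leq\alpha(G).
\end{equation}

Suppose instead that $\F$ is empty. Then \eqref{EqTrade} says that all vertices of $S$ are social and $|S|\leq 2^n$. If $n\geq 3$, then \eqref{EqAlpha} gives $\alpha(G)\geq 3^{n-1}\geq 2^n$. If $n=2$, then \eqref{EqAlpha} gives $\alpha(G)\geq 4$ unless $G=K_3^2$, and in that case $|S|\leq 3\leq\alpha(G)$ by Lemma \ref{LemNine}. If $n=1$, then $\alpha(G)\geq 2$ unless $G$ is complete, and a complete graph has upper irredundance number $1$.
\end{proof}

\section{Compressions}\label{Compress}

This section supplies the proof of Theorem \ref{ThmComp}. We work in $G'$. For $x\in V(G')$, let $x_{\neg i}$ be the tuple obtained by deleting the $i^{\text{th}}$ coordinate of $x$. An \emph{$i$-line} is a set consisting of all vertices with a given value of $x_{\neg i}$.

\begin{definition}
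The \emph{compression} of $T\subseteq V(G')$ in coordinate $i$ is
\[c_i(T)=\bigl\{x\in V(G'):x_i<|\{y\in T:y_{\neg i}=x_{\neg i}\}|\bigr\}.\]
Thus, if an $i$-line contains $k$ points of $T$, they are replaced by the points of that line with $i^{\text{th}}$ coordinates $0,\ldots,k-1$.
\end{definition}

The first of the next two lemmas is standard (compare \cite{AD,Brakensiek}).

\begin{lemma}\label{LemSize}
Let $T\subseteq V(G')$ and $i\in[n]$. Then $|\coll^{-1}(c_i(T))|\geq|\coll^{-1}(T)|$. If $T$ is independent, then so is $c_i(T)$.
\end{lemma}

\begin{proof}
We have $|\coll^{-1}(x)|=\prod_j|X_j(x_j)|$, which is nonincreasing in $x_i$ along every $i$-line. This proves the first claim.

Suppose $x,y\in c_i(T)$ are adjacent. Since $x_i\neq y_i$, we may assume $x_i\geq 1$. The $i$-line through $x$ then contains at least two points of $T$, and the $i$-line through $y$ contains some $y'\in T$. Choose $x'\in T$ on the former line with $x'_i\neq y'_i$. Then $x'$ and $y'$ are adjacent, so $T$ is not independent.
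\end{proof}

\begin{lemma}\label{LemRank}
For all $T\subseteq V(G')$ and $i\in[n]$, we have $\rk(c_i(T))\leq\rk(T)$.
\end{lemma}

\begin{proof}
Split the coordinates of $\mathbb Q^{2^n}$ according to whether the indexing set omits or contains $i$. This identifies $\mathbb Q^{2^n}$ with $E\oplus E$, where $E=\mathbb Q^{2^{n-1}}$, in such a way that
\[\phi(x)=\bigl(\psi(x),\,x_i\psi(x)\bigr),\quad\text{where}\quad\psi(x)=\Bigl(\prod_{j\in A}x_j\Bigr)_{A\subseteq[n]\setminus\{i\}}.\]
The map $\psi$ is constant on $i$-lines. For $k\in\{1,2\}$, let $U_k\subseteq E$ be spanned by the values of $\psi$ on those $i$-lines that contain at least $k$ points of $T$.

Let $Z$ be the span of $\phi(T)$. Projection to the first summand maps $Z$ onto $U_1$. If $x,y\in T$ are distinct points of one $i$-line, then $\phi(x)-\phi(y)=(0,(x_i-y_i)\psi(x))$, so the kernel of this projection on $Z$ contains $0\oplus U_2$. Therefore, $\rk(T)\geq\dim U_1+\dim U_2$.

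On the other hand, let $x\in c_i(T)$. Then $\psi(x)\in U_1$, and either $x_i=0$ or $\psi(x)\in U_2$. In both cases $\phi(x)\in U_1\oplus U_2$. Hence $\rk(c_i(T))\leq\dim U_1+\dim U_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmComp}]
The set $\coll(I)$ is independent in $G'$, has the same rank as $I$, and its preimage under $\coll$ contains $I$. A compression that changes a set strictly decreases the sum of all coordinates of all of its points. Starting from $\coll(I)$, we therefore reach after finitely many compressions a set $D$ with $c_i(D)=D$ for all $i$. This set is closed under decreasing coordinates. By Lemmas \ref{LemSize} and \ref{LemRank}, it is independent and satisfies
\[|I|\leq|\coll^{-1}(D)|\quad\text{and}\quad\rk(D)\leq\rk(I).\]

Let $\mathbf 1_A\in V(G')$ be the indicator vector of $A\subseteq[n]$, and put $\F=\{A:\mathbf 1_A\in D\}$. This is a down-set, and it is admissible because $\mathbf 1_A$ is adjacent to $\mathbf 1_{\overline A}$. If $\coll(v)\in D$, then decreasing the nonzero coordinates of $\coll(v)$ to $1$ shows that $\supp(v)\in\F$. Thus $\coll^{-1}(D)\subseteq V_\F$, and $|I|\leq w(\F)$.

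Finally, the entry of $\phi(\mathbf 1_A)$ indexed by $B$ is $1$ if $B\subseteq A$ and $0$ otherwise. The vectors $\phi(\mathbf 1_A)$ therefore form a triangular system and are linearly independent. It follows that $|\F|\leq\rk(D)\leq\rk(I)$.
\end{proof}

\begin{remark}\label{RemAlpha}
Theorem \ref{ThmComp} shows that $\alpha(G)$ is the maximum of $w(\F)$ over admissible families $\F$. For $n=2$, this gives $\alpha(G)=\max\{a_1|V(H_2)|,\,a_2|V(H_1)|\}$.
\end{remark}

\section{Sharpness}\label{Sharp}

We now prove Theorem \ref{ThmSharp}. When $\F$ is empty, we need an irredundant set of $2^n$ social vertices, and we will build it from the following two examples.

\begin{lemma}\label{LemFour}
If $n=2$ and one of $H_1,H_2$ has two disjoint edges, then $G$ has an irredundant set consisting of four social vertices.
\end{lemma}

\begin{proof}
Say $e_0,e_1$ are disjoint edges of $H_2$, and let $\{h_0,h_1\}$ be an edge of $H_1$. Put $S=(\{h_0\}\times e_0)\cup(\{h_1\}\times e_1)$. In a complete multipartite graph, every vertex is adjacent to an end of every edge, so each vertex of $S$ has a neighbor in $S$. If $e_k=\{y,z\}$, then $(h_{1-k},z)$ is a private neighbor of $(h_k,y)$.
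\end{proof}

\begin{lemma}\label{LemEight}
The graph $K_3^3$ has an irredundant set consisting of eight social vertices.
\end{lemma}

\begin{proof}
Take the vertices in the top row of the table
\[\begin{array}{c|cc|cc|cc|cc}
v&000&111&002&121&011&100&012&120\\ \hline
p_v&112&020&110&010&102&021&101&001
\end{array}\]
They are grouped into four adjacent pairs. The two rows are disjoint, and each vertex of the bottom row is adjacent to the vertex above it and agrees in some coordinate with every other vertex of the top row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Choose one vertex from each of $X_i(0),X_i(1),X_i(2)$, and name these vertices $0,1,2$.

Suppose first that $\F$ is empty. If $n=2$ and $G\neq K_3^2$, then some factor contains a triangle and a fourth vertex. It therefore has two disjoint edges, and Lemma \ref{LemFour} applies. If $n\geq 3$, let $S_0\subseteq\{0,1,2\}^3$ be the set from Lemma \ref{LemEight}, and put $S=S_0\times\{0,1\}^{n-3}$. For $y\in\{0,1\}^{n-3}$, let $y'$ be obtained by changing every entry of $y$. The vertex $(v,y)\in S$ is adjacent to $(u,y')\in S$, where $u$ is a neighbor of $v$ in $S_0$, and $(p_v,y')$ is a private neighbor of $(v,y)$. So $S$ is irredundant and consists of $2^n$ social vertices.

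Now suppose $\F$ is nonempty, and write $\R=\R(\F)$. This family is closed under complementation and contains neither $\emptyset$ nor $[n]$. For $A\in\R$, let $\varepsilon(A)=1$ if $1\in A$ and $\varepsilon(A)=2$ otherwise. Define vertices $v^A$ and $p^A$ by
\[v^A_i=\begin{cases}\varepsilon(A),&\text{if }i\in A;\\0,&\text{if }i\notin A,\end{cases}
\qquad\quad
p^A_i=\begin{cases}0,&\text{if }i\in A;\\ \varepsilon(A),&\text{if }i\notin A\text{ and }i\neq 1;\\ 1,&\text{if }i=1\notin A\text{ and }\overline A\neq\{1\};\\ 2,&\text{if }i=1\text{ and }\overline A=\{1\}.\end{cases}\]
Their supports are $A$ and $\overline A$, respectively. Let $S=V_\F\cup\{v^A:A\in\R\}$.

By \eqref{EqSupp}, no vertex with support in $\R$ is adjacent to a vertex of $V_\F$. Hence the vertices of $V_\F$ have no neighbors in $S$. Each $v^A$ is adjacent to $v^{\overline A}$. Since $|V_\F|=w(\F)$ and $|\R|=2^n-2|\F|$, it remains only to check that $p^A$ is a private neighbor of $v^A$.

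First, $p^A\notin S$. Indeed, the only vertex of $S$ with support $\overline A$ is $v^{\overline A}$. If $\overline A$ contains some $i\neq 1$, then $p^A_i=\varepsilon(A)\neq\varepsilon(\overline A)=v^{\overline A}_i$. Otherwise $\overline A=\{1\}$, and $p^A_1=2\neq 1=v^{\overline A}_1$.

Next, $p^A$ is adjacent to $v^A$ and to no vertex of $V_\F$. Let $B\in\R\setminus\{A\}$. We find a coordinate in which $p^A$ and $v^B$ agree. If $A\not\subseteq B$, then both are $0$ on $A\setminus B$. Assume $A\subsetneq B$, and note that $\overline A\neq\{1\}$ because $B\neq[n]$. If $1\in B\setminus A$, then $p^A_1=1=v^B_1$. If $1\notin B\setminus A$, then $\varepsilon(A)=\varepsilon(B)$, and $p^A_i=v^B_i$ for every $i\in B\setminus A$.
\end{proof}

\section{Large Irredundant Sets That Are Not Independent}\label{Large}

An irredundant set that is not independent has a social vertex, so the family in Corollary \ref{Cor} must have fewer than $2^{n-1}$ members. Both proofs in this section start from this observation. The first is an analysis of equality in \eqref{EqChain}.

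\begin{proof}[Proof of Theorem \ref{ThmUnique}]
By Remark \ref{RemAlpha}, the graph $K_3^2$ has independence number $3$, and the other four listed graphs have independence number $4$. The triangle $\{00,11,22\}$ is irredundant in $K_3^2$, with private neighbors $12,02,01$. Lemma \ref{LemFour} handles the other four graphs.

For the converse, order the factors so that $t_i\geq 3$ for $i<n$. Then $w(A)\geq 2$ unless $A\subseteq\{n\}$. Let $S$ be an irredundant set with $|S|=\alpha(G)$ that is not independent, and let $\F$ be given by Corollary \ref{Cor}, so that $|\F|<2^{n-1}$. We claim that $n=2$ and $\alpha(G)\leq 4$.

If $\F$ is empty, then $3^{n-1}\leq\alpha(G)=|S|\leq 2^n$ by \eqref{EqAlpha} and \eqref{EqTrade}, and the claim follows.

Suppose $\F$ is nonempty and $\{n\}\notin\F$. Then $\F$ is a proper subfamily of $\M=2^{[n-1]}$, so $[n-1]\notin\F$. The inequalities \eqref{EqChain} hold for this $\M$, and they must all be equalities. Hence $w(\M)=\alpha(G)$ and $w([n-1])=a_nb_1\cdots b_{n-1}=2$. This forces $n=2$, $a_2=1$, and $b_1=2$, so $\alpha(G)=a_1+2$. Since $\alpha(G)\geq 2a_1$ by \eqref{EqAlpha}, we get $\alpha(G)\leq 4$.

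Finally, suppose $\{n\}\in\F$. Then $2\leq|\F|<2^{n-1}$, so $n\geq 3$. Use Lemma \ref{LemExtend} to enlarge $\F$ to an admissible family $\M$ of size $2^{n-1}$, and let $A$ be the last set added. Again \eqref{EqChain} holds with equality throughout, so $w(\M)=\alpha(G)$ and $w(A)=2$. The family $\R(\M\setminus\{A\})$ consists of the nonempty sets $A$ and $\overline A$, so both are minimal in it. By Lemma \ref{LemExtend}, $(\M\setminus\{A\})\cup\{\overline A\}$ is admissible, and therefore $w(\overline A)\leq w(A)$. We deduce that
\[\prod_{i=1}^na_ib_i=w(A)\,w(\overline A)\leq 4,\]
which forces $G=K_3\times K_3\times K_2$. Now $\M$ consists of $\emptyset$, $\{3\}$, and two of the sets $\{1\},\{2\},\{1,3\},\{2,3\}$. Thus $w(\M)=6$, whereas $\alpha(G)\geq 9$ by \eqref{EqAlpha}. This case is therefore impossible, and the claim is proved.

By the claim and \eqref{EqAlpha}, we have $a_2|V(H_1)|\leq 4$ and $a_1|V(H_2)|\leq 4$. Hence $H_1\in\{K_3,K_4,K_{2,1,1}\}$ and $H_2\in\{K_2,K_3,K_4\}$, and $H_1=K_{2,1,1}$ is possible only if $H_2=K_2$. This leaves the five listed graphs and the $6$-cycle $K_3\times K_2$. In the $6$-cycle, two adjacent vertices of $S$ and their private neighbors form a path, and each of the two remaining vertices is adjacent to one of these private neighbors. So $|S|=2<3=\alpha(G)$, which excludes this graph.
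\end{proof}

\begin{remark}\label{RemDisconnected}
Since $K_{a,b}\times K_{c,d}$ is the disjoint union of $K_{ac,bd}$ and $K_{ad,bc}$, every product $G$ is a disjoint union of products with at most one bipartite factor. A maximum irredundant set of a disjoint union is a union of maximum irredundant sets of the pieces. The only pieces not covered by Theorem \ref{ThmUnique} are single complete multipartite graphs. There, any two adjacent vertices dominate, so a non-independent maximum irredundant set exists exactly when the two largest partite sets both have size $2$.
\end{remark}

To prove Theorem \ref{ThmHM}, we must maximize $w(\F)$ over admissible families of a given size. For an integer $k\geq 0$, let $A_k$ be the set of positive integers with $k=\sum_{i\in A_k}2^{i-1}$. We will see that the initial segments $\{A_0,\ldots,A_{m-1}\}$ are optimal. For weights that depend only on $|A|$, results of this kind go back to Ahlswede and Katona \cite{AK}. The following lemma is a containment version of a lemma of Graham \cite{Graham} on binary digit sums.

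\begin{lemma}\label{LemBinary}
For integers $\ell\geq m\geq 1$, there is a bijection $\pi:\{0,\ldots,m-1\}\to\{\ell,\ldots,\ell+m-1\}$ such that $A_k\subsetneq A_{\pi(k)}$ for all $k$.
\end{lemma}

\begin{proof}
The polynomial $\binom xk$ has degree $k$ and leading coefficient $1/k!$, so Vandermonde's formula gives
\[\det\left[\binom{\ell+j}{k}\right]_{0\leq j,k<m}=\frac{\prod_{0\leq j<j'<m}(j'-j)}{\prod_{k=0}^{m-1}k!}=1.\]
Some term in the expansion of this determinant is odd. That is, there is a bijection $\pi$ for which every $\binom{\pi(k)}{k}$ is odd. By Lucas's theorem, $A_k\subseteq A_{\pi(k)}$, and the containment is proper because $\pi(k)\geq\ell>k$.
\end{proof}

\begin{proposition}\label{PropBinary}
Let $q_1\geq\cdots\geq q_n>0$ be real numbers with $q_i\geq 1$ for all $i<n$, and write $q^A=\prod_{i\in A}q_i$. Every down-set $\F\subseteq 2^{[n]}$ satisfies
\[\sum_{A\in\F}q^A\leq\sum_{k=0}^{|\F|-1}q^{A_k}.\]
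\end{proposition}

\begin{proof}
We use induction on $n$. If $n=1$, every down-set is an initial segment, so assume $n\geq 2$. Put $g(m)=\sum_{k<m}q^{A_k}$. Let $\F_0=\{A\in\F:n\notin A\}$ and $\F_1=\{A\setminus\{n\}:n\in A\in\F\}$. These are down-sets in $2^{[n-1]}$ with $\F_1\subseteq\F_0$, so their sizes $\ell=|\F_0|$ and $m=|\F_1|$ satisfy $\ell\geq m$. By induction,
\[\sum_{A\in\F}q^A\leq g(\ell)+q_n\,g(m).\]
If $m=0$, we are done. Otherwise, take $\pi$ from Lemma \ref{LemBinary}. Since $\ell+m\leq 2^n$, each set $A_{\pi(k)}$ is contained in $[n]$. Our hypotheses imply that $q^B\geq q_n$ for every nonempty $B\subseteq[n]$, so $q^{A_{\pi(k)}}\geq q_n\,q^{A_k}$. Summing over $k$ gives $g(\ell+m)-g(\ell)\geq q_n\,g(m)$, as needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHM}]
Let $W(m)=\sum_{k<m}w(A_k)$. The numbers $q_i=b_i/a_i=(1-\beta(H_i))/\beta(H_i)$ satisfy the hypotheses of Proposition \ref{PropBinary}, and $w(A)=a_1\cdots a_n\,q^A$. Hence $w(\F)\leq W(|\F|)$ for every admissible $\F$. For $m\leq 2^{n-1}$, the family $\{A_0,\ldots,A_{m-1}\}$ is a down-set contained in $2^{[n-1]}$, so it is admissible and attains this bound. In particular, Remark \ref{RemAlpha} gives $\alpha(G)=W(2^{n-1})=a_n\prod_{i<n}|V(H_i)|$. The quantity displayed in the theorem is therefore
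\[M=\alpha(G)-w([n-1])+2=W(2^{n-1}-1)+2.\]

If $G=K_3^2$, then $M=3$, and the result follows from Theorems \ref{ThmMain} and \ref{ThmUnique}. Assume $G\neq K_3^2$. By Corollary \ref{Cor} and Theorem \ref{ThmSharp}, the maximum size of a non-independent irredundant set is the largest of the numbers
\[f(m)=W(m)+2^n-2m,\qquad 0\leq m\leq 2^{n-1}-1.\]
For $m\geq 1$, we have $f(m+1)-f(m)=w(A_m)-2\geq 0$. The largest value is thus the greater of $f(0)=2^n$ and $f(2^{n-1}-1)=M$. Moreover,
\[M\geq f(1)=w(\emptyset)+2^n-2\geq 2^n-1.\]
So the answer is $M$ unless $M=2^n-1$, in which case it is $M+1$.

The equality $M=2^n-1$ holds if and only if $w(\emptyset)=1$ and $w(A)=2$ whenever $\emptyset\neq A\subsetneq[n-1]$. The first condition says that all factors are complete. Given this, the second condition is vacuous if $n=2$, and it fails if $n\geq 4$ because $w(\{1,2\})\geq 4$. If $n=3$, it says that $H_1=H_2=K_3$, and then $H_3=K_3$ because $\beta(H_3)\geq\beta(H_2)$. These are the stated exceptions.
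\end{proof}

\begin{remark}
The proof gives an explicit form of the whole trade-off. Suppose $G\neq K_3^2$ satisfies the hypotheses of Theorem \ref{ThmHM} and $0\leq s\leq 2^{n-1}$. Then the largest number of lonely vertices in an irredundant set with at least $2s$ social vertices is exactly $W(2^{n-1}-s)$.
\end{remark}

\section{Concluding Remarks}

Theorem \ref{ThmMain} shows that the upper part of the domination chain collapses for every direct product of complete multipartite graphs. The collapse does not extend one step further. The \emph{Grundy domination number} \cite{Bresar} is the greatest length of a sequence of vertices in which each term dominates a vertex not dominated by the earlier terms. It is at least $\IR(G)$, since any ordering of an irredundant set is such a sequence. In $K_3^n$ with $n\geq 2$, first list the vertices $x$ with $x_1=0$ that have another zero coordinate. Continue with $(1,1,\ldots,1)$ and $(2,1,\ldots,1)$, which newly dominate $(2,0,\ldots,0)$ and $(1,0,\ldots,0)$, respectively. Finish with the vertices of $\{0\}\times\{1,2\}^{n-1}$ other than $(0,2,\ldots,2)$. This sequence has length $3^{n-1}+1=\alpha(K_3^n)+1$.

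Two questions about the finer results remain. When at least two factors have $\beta(H_i)>1/2$ and none is bipartite, Corollary \ref{Cor} and Theorem \ref{ThmSharp} still express the largest size of a non-independent irredundant set as a maximum over admissible families, but we do not have a closed formula for it. When some factor is bipartite, Corollary \ref{Cor} remains valid but need not be sharp; for instance, irredundant sets of $K_2^n$ have no social vertices. It would be interesting to find the exact trade-off in that case.

\end{document}
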